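# Which primitive substitution subshifts are finite extensions of a rotation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mercat gave a sufficient condition for the subshift of a proper pseudo-unimodular substitution to be a finite extension of a torus translation, and asked whether the converse holds. We prove the converse. More generally, we characterize all primitive substitution subshifts that are finite extensions of their maximal equicontinuous factor, with no assumption of properness, unimodularity or irreducibility. We also prove that pure discrete spectrum of the subshift forces the Perron eigenvalue to be a Pisot number. Finally, we construct a substitution with pure discrete spectrum for which almost every fibre is infinite.

## 1. Introduction

Let $\sigma$ be a primitive substitution on an alphabet $\mathcal A$, with incidence matrix $M$ and Perron eigenvalue $\beta$. We assume that its two-sided subshift $(X,S)$ is infinite. Let $\mu$ be the invariant probability measure, $\pi:X\to Z$ the maximal equicontinuous factor, and $\mu=\int\mu_z\,dz$ the disintegration over Haar measure. By Host [Ho], $Z$ is also the Kronecker factor. As in [M1], a continuous factor map onto a minimal rotation is a *finite extension* if Haar-almost every fibre is finite.

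### Previous results

Host proved that an irreducible unimodular Pisot substitution gives a finite extension of a torus translation; see Durand–Petite [DP]. Mercat [M1, Theorem 1.2] extended this to proper pseudo-unimodular substitutions with $\beta$ Pisot, provided that every generalized eigenvector for every other eigenvalue of modulus $\ge1$ has sum zero. He left the converse open and listed three "presumably infinite" extensions. When $\beta$ is not Pisot, he showed that there are fewer than $\deg\beta$ rationally independent eigenvalues. This does not exclude a finite extension of a smaller rotation.

More is known for the *self-similar tiling flow*. It has nontrivial eigenvalues exactly when $\beta$ is Pisot [So], and it is then boundedly finite over its maximal equicontinuous factor [BBK, BK]. Clark and Sadun [CS] give conditions under which a change of tile lengths is a conjugacy. In general the subshift behaves differently from this flow: it can have irrational eigenvalues when $\beta$ is not Pisot [FMN]. The later papers [M2, BCE] describe eigenvalues. I know of no earlier necessary and sufficient condition for finite fibres.

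### Results

A word is *legal* if it occurs in $X$. A nonempty word $w$ with first letter $w_0$ is a *return word* if $ww_0$ is legal. For large $n$,
$$|\sigma^n(w)|=\sum_{\lambda\ne0}Q_{w,\lambda}(n)\lambda^n,$$
where $\lambda$ runs over eigenvalues of $M$ and the $Q_{w,\lambda}$ are polynomials. Call $\lambda$ *visible* if $Q_{w,\lambda}\neq0$ for some return word $w$. Call it *resonant* if $\lambda^i=\beta^j$ for some integers $i,j\ge1$. Consider two conditions.

**(P)** The only visible eigenvalue of modulus $\ge1$ is $\beta$. Equivalently, $|\sigma^{n+1}(w)|-\beta|\sigma^n(w)|\to0$ for every return word $w$.

**(R)** The number $\beta$ is Pisot, and every visible $\lambda$ with $|\lambda|\ge1$ is resonant and has constant polynomials $Q_{w,\lambda}$.

All conjugates of $\beta$ are visible, so (P) implies (R). If $\sigma$ is proper, each $\sigma(a)$ is a return word, and (P) is exactly Mercat's spectral hypothesis.

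**Theorem A.** *The following are equivalent:*

1. *Condition* (P) *holds.*
2. *The fibres of $\pi$ have bounded cardinality.*
3. *The fibre $\pi^{-1}(z)$ is finite for a set of $z$ of positive Haar measure.*

*Moreover, $X$ is a finite extension of a minimal torus translation if and only if* (P) *holds and $\beta$ is a unit. In that case there is a boundedly finite-to-one factor map onto a minimal translation of $\mathbb T^{\deg\beta-1}$.*

**Theorem B.** *If* (R) *fails, then $\mu_z$ is non-atomic for almost every $z$. In particular, if $(X,S,\mu)$ has pure discrete spectrum, then $\beta$ is a Pisot number.*

**Theorem C.** *There is a primitive substitution that fails* (P) *and whose subshift is measurably isomorphic to the dyadic odometer.*

Thus (R) cannot be replaced by (P) in Theorem B. By Theorem A, almost every fibre of the example is infinite. Outside the class of substitutions, isomorphic extensions that are not almost one-to-one were constructed in [DG].

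The implication (1)⇒(2) can essentially be assembled from [CS] and [BK]; we include a short proof. The new results are the converse implications in Theorem A, together with Theorems B and C.

Theorem A shows that Mercat's three examples are infinite extensions. In each of them, every irreducible factor of the characteristic polynomial has a root of modulus $>1$. By §2, (P) would therefore force every sequence $|\sigma^n(a)|$, $n\geq 0$, to satisfy the recurrence given by the minimal polynomial of $\beta$. This fails:

| Images of $1,2,\dots$ | Minimal polynomial of $\beta$ | Lengths |
|---|---|---|
| $11116,\ 1,\ 1111112,\ 1111113,\ 466,\ 566$ | $x^2-4x-1$ | $1,5,23$ for $a=1$ |
| $16,\ 122,\ 12,\ 3,\ 124,\ 15$ | cubic | $1,2,5,12$ for $a=3$; $1,2,5,10$ for $a=6$ |
| $114,\ 122,\ 2,\ 13$ | $x^2-3x+1$ | $1,1,3$ for $a=3$ |

### Method

For Theorem B we follow the offset between the level-$k$ blocks of two sequences as $k$ decreases. At each level where the offset is far from a fixed finite set, the difference between their letter counts fluctuates. Diophantine estimates show that these fluctuations rarely let the sequences become aligned (§§4–6). The remaining resonant case of Theorem A needs a separate covering argument (§7).

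We borrow the limit functions of [DT, Bu], overlaps from [So], mean porosity from [KR], and the representation space of non-unit Pisot substitutions (see [MT]). Our uses of the Subspace Theorem and of linear forms in logarithms are modelled on [CZ] and [St].

## 2. Preliminaries

The letters $C,c$ denote positive constants that may change from line to line. Put $K=\mathbb Q(\beta)\subset\mathbb R$, with ring of integers $\mathcal O$. Write $[w]$ for the abelianization of a word, and $\xi(w)=\xi[w]$ for a row vector $\xi$. Decompose
$$\ell=(1,\dots,1)=\sum_\lambda\xi_\lambda$$
along the generalized left eigenspaces of $M$. This decomposition is Galois-equivariant. The vector $\omega=\xi_\beta$ is positive and has entries in $K$.

By recognizability [Mo], each $x\in X$ is uniquely of the form $S^i\sigma^k(x')$ with $x'\in X$ and $0\le i<|\sigma^k(x'_0)|$. The data $(i,x'_0)$ define a clopen partition $\mathcal P_k$, whose atoms have measure $O(\beta^{-k})$. We call $x'_0$ the *type* of the atom. Put $p_k(x)=x_{[-i,0)}$. Then
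$$[p_k(x)]=\sum_{j<k}M^jt_j(x),$$
where the $t_j$ are continuous and take values in a fixed finite set. The set $\bigcap_k\sigma^k(X)$ is finite. The usual prefix–suffix decomposition gives
$$[w]=\sum_{j\le k}M^jv_j,\qquad v_j\in\mathbb Z^{\mathcal A}\text{ bounded},\tag{2.1}$$
for legal words $w$ of length $O(\beta^k)$. In particular, generalized eigenvectors for eigenvalues of modulus $<1$ are bounded on legal words.

Every legal word is a product of at most $|\mathcal A|$ return words and $|\mathcal A|$ letters: cut at the last occurrence of the first letter, and repeat. So a row vector that vanishes on return words is also bounded on legal words.

Since $\sigma$ preserves return words, $\lambda\neq0$ is visible exactly when $\xi_\lambda$ is nonzero on some return word. Hence, for $|\lambda|>1$:

- $\lambda$ is visible exactly when $\xi_\lambda\ne0$;
- all $Q_{w,\lambda}$ are constant exactly when $\xi_\lambda M=\lambda\xi_\lambda$.

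**Normalization.** Replacing $\sigma$ by a power does not change $X$, (P) or (R). We may thus assume that $\beta\ge2$, that $\sigma$ fixes a point of $X$, and that the multiplicative group $\Gamma$ generated by the nonzero eigenvalues and their moduli is torsion-free.

A resonant eigenvalue $\lambda$ is then positive. It lies in $K$, because an automorphism fixing $\beta$ multiplies it by a root of unity in $\Gamma$. All resonant eigenvalues are therefore powers of a single $\theta\in K$ with $\theta>1$. If $\beta$ is Pisot, then $|\tau\theta|<1$ for each embedding $\tau\ne\mathrm{id}$ of $K$.

**Lemma 1.** *Let $\lambda$ be visible with $|\lambda|\ge1$. There is $c_\lambda\in\mathbb Q(\lambda)^\times$ with the following property. For each eigenvalue $e^{2\pi i\alpha}$ of $X$, there is $\alpha'\in\mathbb Q(\lambda)$ such that $\operatorname{Tr}(\alpha'c_\lambda\lambda^n)\in\mathbb Z$ for all large $n$, and $\tau\alpha'=\alpha$ for every embedding $\tau$ with $|\tau\lambda|\ge1$.*

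*Proof.* For a return word $w$, the word $\sigma^n(w_0)$ has two occurrences at distance $|\sigma^n(w)|$. Continuity of the eigenfunction gives $\alpha|\sigma^n(w)|\to0$ modulo $1$.

Choose $w$ with $Q_{w,\lambda}\ne0$. A suitable integer combination of shifts of the sequence $|\sigma^n(w)|$ equals $\operatorname{Tr}(c_\lambda\lambda^n)$ for large $n$, with $c_\lambda\ne0$. The nearest integers to $\alpha\operatorname{Tr}(c_\lambda\lambda^n)$ eventually satisfy the minimal recurrence of $\lambda$, so they have the form $\operatorname{Tr}(\alpha'c_\lambda\lambda^n)$. Then $\sum_\tau(\alpha-\tau\alpha')\tau(c_\lambda\lambda^n)\to0$, which proves the last assertion. ∎

**Corollary 2.** *If some visible $\lambda$ has modulus $1$, then $Z$ is finite, and so every $\mu_z$ is non-atomic.*

*Proof.* Since $\lambda^{-1}=\bar\lambda$, the number $\lambda$ is a unit and more than half of its conjugates have modulus $\ge1$. Thus $\alpha'$ takes the same value under more than half of the embeddings, and $\alpha'=\alpha\in\mathbb Q$. Running the recurrence backwards gives $\alpha\operatorname{Tr}(c_\lambda\lambda^n)\in\mathbb Z$ for all $n$. This leaves finitely many $\alpha$ modulo $1$. ∎

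## 3. Bounded fibres and torus factors

Assume (P). Then $\ell-\omega$ is bounded on legal words. By the Gottschalk–Hedlund theorem there is a continuous function $b_0$ with $b_0(Sx)-b_0(x)=1-\omega(x_0)$.

For $\tau\ne\mathrm{id}$, put $b_\tau(x)=\lim_k\tau\omega(p_k(x))$. This function is continuous. It satisfies $b_\tau(Sx)-b_\tau(x)=\tau\omega(x_0)$ off a finite set, hence everywhere. Define
$$V_k(x)=\omega(p_k(x))+\big(b_0(x),(-b_\tau(x))_{\tau\ne\mathrm{id}}\big)\in K\otimes\mathbb R .$$
The vectors $\beta^{-k}V_k(x)$ are uniformly bounded, and the first coordinate of $V_k(x)$ is $|p_k(x)|+O(1)$.

Let $\mathcal L$ be a fractional ideal containing the entries of $\omega$. Then
$$V_k(Sx)-V_k(x)\equiv(1,0,\dots,0)\pmod{\beta^k\mathcal L}.$$
So $\pi_k=V_k\bmod\beta^k\mathcal L$ is an equivariant map to a torus, and it factors through $\pi$.

On a fibre of $\pi_k$, the function $V_k$ takes a number of values bounded independently of $k$. The same is then true of $|p_k|$. Together with three consecutive level-$k$ letters, $|p_k(x)|$ determines $x$ on $[-c\beta^k,c\beta^k]$. Letting $k\to\infty$ proves (1)⇒(2).

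If $\beta$ is a unit, then $\pi_k=\pi_0$ for every $k$, so $\pi_0$ has bounded fibres. Its image is a coset of a group with character group $\mathcal L^*/(\mathcal L^*\cap\mathbb Z)$, where $\mathcal L^*$ is the trace dual. This group is the product of $\mathbb T^{\deg\beta-1}$ and a finite group. Projecting to the torus gives the required factor map.

Conversely, let $X$ be a finite extension of a minimal torus translation. The induced map from $Z$ to the torus has finite kernel. So (3) holds and the eigenvalue group is finitely generated. Once (3)⇒(1) is proved, the maps $\pi_k$ show that the eigenvalue group contains $\bigcup_k\beta^{-k}\mathcal L^*$ modulo $1$. Finite generation then forces $\beta$ to be a unit.

It remains to prove (3)⇒(1) and Theorems B and C. **In §§4–7 we assume that (P) fails and, as Corollary 2 allows, that no visible eigenvalue has modulus $1$.**

## 4. Pairs of sequences

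Let $U\neq0$ be the sum of the complex generalized left eigenspaces with $1<|\lambda|<\beta$. The matrix $M$ is invertible on $U$.

Put $T=S\times S$. For a pair $\mathbf x=(x,y)$ and integers $s\le s'$, define
$$z_k(s)=[p_k(S^sx)]-[p_k(S^sy)],\qquad D(s,s')=[x_{[s,s')}]-[y_{[s,s')}],$$
and put $D(s',s)=-D(s,s')$. For every $k$,
$$\ell D(s,s')=0,\qquad D(s,s')=z_k(s')-z_k(s)+M^kv_k.\tag{4.1}$$
Here $v_k$ is a difference of two abelianized legal words. It is bounded if $|s-s'|\le\beta^k$.

For a left eigenvector $\xi$ with eigenvalue $\lambda$, $|\lambda|>1$, put $u_k^\xi(s)=\lambda^{-k}\xi z_k(s)$. We omit $s$ when $s=0$. These numbers are uniformly bounded, and $u_k^\xi-\lambda u_{k+1}^\xi$ lies in a fixed finite set.

### 4.1. Flat configurations

For $\zeta\in U$ and a legal word $v=v_{-1}v_0v_1$, define
$$\Phi_v^\zeta\big(\beta^{-k}\omega(p)-\omega(v_{-1})\big)=\zeta M^{-k}(p)-\zeta(v_{-1}),$$
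where $p$ is a prefix of $\sigma^k(v)$. These values are consistent as $k$ varies. By (2.1) they extend to a continuous function on $[-\omega(v_{-1}),\omega(v_0v_1)]$, linear in $\zeta$. If $\zeta\ne0$, this function is Lipschitz on no interval, because $\beta^k\|\zeta M^{-k}\|\to\infty$.

Fix $0<r_0<\frac12\min(1,\min_a\omega(a))$. A *configuration* is a tuple $(v,w,r,r')$, where $v,w$ are legal three-letter words, $r\in[0,\omega(v_0)]$ and $r'\in[0,\omega(w_0)]$. Its *offset* is $r-r'$. It is *flat for $\zeta$* if
$$t\mapsto\Phi_v^\zeta(r+t)-\Phi_w^\zeta(r'+t)$$
is constant on $[-r_0,r_0]$. Let $F$ be the set of offsets of configurations that are flat for some nonzero $\zeta\in U$. Clearly $0\in F$.

**Lemma 3.** *The set $F$ is finite and contained in $K$.*

*Proof.* Suppose $F$ is infinite. By compactness there are convergent configurations with the same $v,w$ and offsets $u_n\to u$, $u_n\neq u$, that are flat for unit vectors $\zeta_n\to\zeta$. For large $n$, the function $\Phi_v^{\zeta_n}(t)-\Phi_w^{\zeta_n}(t-u_n)$ is constant on a fixed interval $J$. Hence the functions
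$$g_n(t)=\Phi_w^{\zeta_n}(t-u_n)-\Phi_w^{\zeta_n}(t-u)$$
lie in a fixed finite-dimensional subspace of $C(J)$. It is spanned by the constants and the functions $\Phi_v^\xi(t)$, $\Phi_w^\xi(t-u)$, $\xi\in U$.

The integral of $g_n$ over any subinterval of $J$ is $O(|u_n-u|)$. By equivalence of norms, $\sup_J|g_n|=O(|u_n-u|)$. Summing these increments and letting $n\to\infty$ shows that $\Phi_w^\zeta$ is Lipschitz on $J-u$, a contradiction.

Applying $\sigma$ to a configuration flat for $\zeta$ gives one flat for $\zeta M^{-1}$. So for each $u\in F$, some element of $\beta u+\omega(\mathbb Z^{\mathcal A})$ lies in $F$. Iterating inside the finite set $F$ gives $(\beta^i-\beta^j)u\in K$ for some $i\ne j$. ∎

Given a pair, say that $\zeta$ is *$\delta$-active at level $k$* if $[-\beta^k,\beta^k]$ contains an interval of length $\delta\beta^k$ all of whose integers $s$ satisfy $|\zeta M^{-k}D(0,s)|\ge\delta$.

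**Lemma 4.** (a) *For each $\varepsilon>0$ there is $\delta>0$ such that, for large $k$, if $\operatorname{dist}(u_k^\omega,F)\ge\varepsilon$, then every unit vector of $U$ is $\delta$-active at level $k$.*

(b) *Let $\chi=\sum_{\lambda\in\Lambda}\chi_\lambda$, where the $\chi_\lambda\in U$ are eigenvectors for distinct eigenvalues of the same modulus $\rho$. There is a finite set $F'\subset\mathbb C$ with the following property. For all $\varepsilon,\eta>0$ there are $\delta>0$ and $\mathcal N\subset\mathbb N$ of upper Banach density $<\eta$ such that, for large $k\notin\mathcal N$, if $\operatorname{dist}(u_k^{\chi_\lambda},F')\ge\varepsilon$ for some $\lambda$, then $\rho^{-k}\chi M^k$ is $\delta$-active at level $k$.*

*Proof.* A pair determines a configuration at level $k$. Take the level-$k$ three-letter words $v,w$ around the origin, with $r=\beta^{-k}\omega(p_k(x))$ and $r'=\beta^{-k}\omega(p_k(y))$. Its offset is $u_k^\omega$. By (2.1), $\ell-\omega$ is $o(\beta^k)$ on legal words of length at most $\beta^k$. Hence, uniformly for bounded $\zeta$ and $|s|\le r_0\beta^k$,
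$$\zeta M^{-k}\big(z_k+D(0,s)\big)=\Phi_v^\zeta(r+\beta^{-k}s)-\Phi_w^\zeta(r'+\beta^{-k}s)+o(1).\tag{4.2}$$
Consider a sequence of pairs for which $\zeta_n$ is not $\delta_n$-active at level $k_n$, where $\zeta_n\to\zeta$, $\delta_n\to0$ and $k_n\to\infty$. By (4.2), every limit of their configurations is flat for $\zeta$. This proves (a).

For (b), let $W$ be the span of the $\chi_\lambda$. Consider the finitely many tuples $(v,w,u,J)$ with $u\in F$ and $J=[ir_0,(i+1)r_0]$, $i\in\mathbb Z$, for which $\Phi_v^\xi(t)-\Phi_w^\xi(t-u)$ is defined on $J$. For each tuple, let $V$ be the subspace of those $\xi\in W$ for which this function is constant on $J$. Let $F'$ consist of its constant values for $\xi=\chi_\lambda$, over all tuples with $V=W$.

Since $\Gamma$ is torsion-free, the powers of $(\lambda/\rho)_{\lambda\in\Lambda}$ are dense in a connected torus, on which the coordinates are distinct characters. A nonzero trigonometric polynomial on this torus vanishes only on a null set. Let $\mathcal N$ be the set of $k$ for which $\rho^{-k}\chi M^k$ is within $\delta_0$ of one of the proper subspaces $V$. By unique ergodicity, $\mathcal N$ has upper Banach density $<\eta$ when $\delta_0$ is small.

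If no $\delta$ worked, we would obtain a limit configuration that is flat for a vector outside every proper $V$. Choose $J$ containing its parameter $r$. Then $V=W$ for this tuple. By (4.2), each $u_{k_n}^{\chi_\lambda}$ converges to a point of $F'$, a contradiction. ∎

### 4.2. Irregular levels

Fix an eigenvector $\xi$ with eigenvalue $\lambda$, $|\lambda|>1$, and a nonempty finite set $F'$. Let $f_k\in F'$ be nearest to $u_k^\xi$, and put $\tilde u_k=u_k^\xi-f_k$. Then
$$\tilde u_k=\lambda\tilde u_{k+1}-c_k,\tag{4.3}$$
with $c_k$ in a fixed finite set. Call $k$ *irregular for $(\xi,F')$* if $|\tilde u_k|\ge\varepsilon$. We fix $\varepsilon$ so small that $c_k=0$ unless $k$ or $k+1$ is irregular. Without qualification, "irregular" refers to $(\omega,F)$.

From now on, $H(\eta)$ denotes a quantity that tends to $0$ with $\eta$; it may change from line to line.

**Lemma 5.** *If at most $\eta n$ levels in $[k-n,k]$ are irregular for $(\xi,F')$, then $u_k^\xi$ lies within $O(|\lambda|^{-n})$ of a set of at most $Ce^{H(\eta)n}$ points. This set depends neither on $k$ nor on the pair.*

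*Proof.* We have $u_k^\xi=f_k+\sum_{i=1}^n\lambda^{-i}c_{k-i}+O(|\lambda|^{-n})$. At most $2\eta n$ of these digits are nonzero. Count their possible positions and values. ∎

Let $\mathcal M$ be the set of $T$-invariant probability measures $\nu\ll\mu\times\mu$. For $n\le k$, the $(\mu\times\mu)$-probability that $u_k^\omega$ lies in a given interval of length $O(\beta^{-n})$ is $O(\beta^{-n})$. Indeed, once $y$ is fixed, this confines $x$ to $O(\beta^{k-n})$ atoms of $\mathcal P_k$. So for small $\eta$ and each $\nu\in\mathcal M$, Lemma 5 gives
$$\nu\{\text{at most }\eta n\text{ irregular levels in }[k-n,k]\}\to0\qquad(n\to\infty,\ k\ge n).\tag{4.4}$$

### 4.3. Holes

Let $E\subset\mathbb Z$. A point $s\in E$ has a *$\delta$-hole at level $k$* if $[s-\beta^k,s+\beta^k]$ contains an interval of length $\delta\beta^k$ disjoint from $E$.

For $E\subset X\times X$, the *visits* of $\mathbf x$ are the integers $s$ with $T^s\mathbf x\in E$. The holes of $\mathbf x\in E$ are those of $0$ in its set of visits.

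**Lemma 6.** *For each $\delta>0$ there are $C,c>0$ such that:*

(a) *If $E\subset\mathbb Z$ lies in an interval of length $L\ge\beta^N$, then at most $Ce^{-cR}L$ of its points have $\delta$-holes at $R$ or more levels $\le N$.*

(b) *If $E\subset X\times X$ is measurable and $\nu\in\mathcal M$, the points of $E$ with $\delta$-holes at $R$ or more levels have measure at most $Ce^{-cR}$.*

*Proof.* Let $2^{N'}\in(6\beta^N,12\beta^N]$. Use the dyadic grid and its translate by $2^{N'}/3$. For $k\le N$, the interval $[s-\beta^k,s+\beta^k]$ lies in an interval of one of the two grids with length in $(6\beta^k,12\beta^k]$. Fix $q$ with $2^{-q}<\delta/24$. A hole contains one of the $2^q$ descendants, $q$ generations down, of this grid interval.

Discard boundedly many low levels, so that these descendants have length at least $1$. For a point with $R$ holes, at least $R'=R/(2q)-O(1)$ of its grid intervals belong to one grid and one class of generations modulo $q$. In the corresponding $2^q$-ary tree, distribute mass equally among the children that meet $E$. The leaf containing such a point receives at least $(1-2^{-q})^{-R'}$ times its uniform mass. Summing over the $2q$ choices proves (a).

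For (b), apply (a) to the visits in $[0,L)$, integrate, and let $N\to\infty$. ∎

### 4.4. Reduction of Theorem B

Let $\Delta_m$ be the set of pairs whose two points lie in the same atom of $\mathcal P_m$. Such a pair has no irregular level $\le m$.

**Proposition 7.** *If* (R) *fails, then $\sup_{\nu\in\mathcal M}\nu(\Delta_m)\to0$ as $m\to\infty$.*

This implies Theorem B. For an open neighbourhood $O$ of $0$ in $Z$, condition $\mu\times\mu$ on $\pi(y)-\pi(x)\in O$. This gives a measure $\nu_O\in\mathcal M$. As $O$ shrinks, continuity of translation in $L^2(Z)$ gives
$$\nu_O(\Delta_m)\longrightarrow\int\sum_{Q\in\mathcal P_m}\mu_z(Q)^2\,dz\ \ge\ \int\sum_x\mu_z(\{x\})^2\,dz .$$
By the proposition, the last integral is zero.

## 5. Proposition 7 when $\beta$ is not Pisot

All conjugates of $\beta$ are visible, so none has modulus $1$. Choose an embedding $\tau\neq\mathrm{id}$ such that $\gamma=\tau\beta$ has modulus $>1$.

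We use the following case of Evertse's inequality [Ev, Theorem 2]. Fix $R$ and a finite set $\Sigma$ of places of $K$ containing the infinite ones. Let $x_0,\dots,x_r\in\mathcal O$, $r\le R$, have no vanishing nonempty subsum, and let $x_1,\dots,x_r$ be $\Sigma$-units. If all conjugates of all $x_i$ have modulus at most $L$, then
$$|x_0+\dots+x_r|\ge c\,|x_0|\,|N_{K/\mathbb Q}(x_0)|^{-1}L^{-1/2},\tag{5.1}$$
where $c>0$ depends only on $K,\Sigma,R$.

**Lemma 8.** *Fix a finite set $\mathcal D\subset K$ and constants $A,C,\delta>0$. For large $N$ there is no sequence $y_0,\dots,y_N$ such that*

- *$y_0\in\mathcal D$ and $e_n:=y_n-\beta y_{n-1}\in\mathcal D$ for all $n\geq1$;*
- *at most $A\log N$ of the $e_n$ are nonzero;*
- *$|y_n|\le C$ and $|\tau y_n|\ge\delta|\gamma|^n-C$ for all $n$.*

*Proof.* After clearing denominators, we may assume that the nonzero elements of $\mathcal D$ are integral $\Sigma$-units and that $\beta$ is a $\Sigma$-unit. For large $n$, $y_n$ is a nonzero algebraic integer whose conjugates are $O(\beta^n)$. So $|y_n|\ge e^{-C_1n}$ and $|N_{K/\mathbb Q}(y_n)|\le e^{C_1n}$, where $C_1$ depends only on $\beta$.

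Fix an integer $B$ with $(B/2-1)\log\beta>2C_1$. By pigeonhole, some interval $(n,Bn]\subset[\sqrt N,N]$ contains at most $R$ indices with $e_i\ne0$, where $R$ is independent of $N$. Write
$$y_{Bn}=\beta^{(B-1)n}y_n+\sum_{n<i\le Bn}\beta^{Bn-i}e_i,$$
and delete vanishing subsums until none remains. The first term survives. Indeed, the image under $\tau$ of any sum of the other terms is $O(|\gamma|^{(B-1)n})$, which is smaller than $|\tau y_{Bn}|$.

In Evertse's theorem the factor $|N_{K/\mathbb Q}(x_0)|$ of (5.1) appears in the sharper form $\prod_{v\in\Sigma}\|x_0\|_v$, with the normalized absolute values of the product formula. This product is unchanged by multiplication by a $\Sigma$-unit. For $x_0=\beta^{(B-1)n}y_n$ it is therefore at most $|N_{K/\mathbb Q}(y_n)|$. We obtain
$$|y_{Bn}|\ge c\,\beta^{(B-1)n}e^{-2C_1n}\beta^{-Bn/2}\longrightarrow\infty,$$
a contradiction. ∎

Let $I_N$ be the number of irregular levels $\le N$, and let $A$ be a constant to be chosen. For $N>m$, let $E_N$ be the set of pairs in $\Delta_m$ for which $N$ is the first integer $>m$ with $I_N\ge A\log N$. By (4.4), these sets cover $\Delta_m$ modulo any $\nu\in\mathcal M$. On $E_N$ we have $I_k\le A\log k+1$ for $m<k\le N$.

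Take $\delta$ from Lemma 4(a). We claim that, for large $m$, each pair in $E_N$ has a $\delta$-hole at every irregular level $k\le N$. Note that such a level satisfies $k>m$.

Suppose it has no such hole. Lemma 4(a), applied to $\tau\omega/\|\tau\omega\|$, gives a visit $s$ with $|s|\le\beta^k$ such that $Y=\omega D(0,s)$ satisfies $|\tau Y|\ge c|\gamma|^k$. Since $\ell D=0$, (2.1) gives $|Y|\le C\beta^{(1-c_0)k}$ for a fixed $c_0\in(0,1)$. In the notation of (4.1) and (4.3), put
$$Y_i=\beta^{-i}Y-\tilde u_i(s)+\tilde u_i(0)=\omega v_i+f_i(s)-f_i(0).$$
Then $Y_k$ lies in a fixed finite subset of $K$, and
$$Y_i=\beta Y_{i+1}+c_i(s)-c_i(0).$$
Only $O(A\log k)$ of these digits with $i<k$ are nonzero, because both $0$ and $s$ are visits. The $Y_i$ are bounded for $(1-c_0)k\le i\le k$. Also $\tau Y_i=\gamma^{-i}\tau Y+O(1)$, since $\tau u_i^\omega=u_i^{\tau\omega}$ is bounded. So $y_n=Y_{k-n}$, $0\le n\le c_0k$, contradicts Lemma 8. This proves the claim.

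Lemma 6(b) gives $\nu(E_N)\le Ce^{-cA\log N}$, with $c$ independent of $A$. Choosing $A=2/c$, we get $\nu(\Delta_m)\le C/m$ for large $m$. ∎

## 6. Proposition 7 when $\beta$ is Pisot

We show that a pair with few irregular levels near a level $j(k)<k$ is very likely to have few near $k$, for most $k$. We then iterate this up to the range where (4.4) applies.

### Setup

List the moduli $>1$ of visible eigenvalues as $\beta=\rho_0>\rho_1>\cdots$. Let $h\ge1$ be the first index at which the requirement in (R) fails. For $i<h$, the only visible eigenvalue of modulus $\rho_i$ is $\rho_i$. It is a power of $\theta$, and $\xi_{\rho_i}$ is an eigenvector.

Put $\ell_i=\ell-\sum_{g<i}\xi_{\rho_g}$. For $0\le i\le h$, the leading term of $\ell_iM^k$ has the form $k^{d_i}\chi^{(i)}M^k$, where $\chi^{(i)}=\sum_{\lambda\in\Lambda_i}\chi_\lambda$ is a sum of nonzero eigenvectors with $|\lambda|=\rho_i$. For $i<h$ we have $d_i=0$ and $\chi^{(i)}=\xi_{\rho_i}$. By (2.1), if $|s-s'|\le\beta^l$, then
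$$\ell_iD(s,s')=l^{d_i}\big(\chi^{(i)}D(s,s')+O(\rho_i^l/l)\big).\tag{6.1}$$
Write $a_i=\log\rho_i/\log\beta$, and abbreviate $\rho=\rho_h$, $d=d_h$, $a=a_h<1$. Choose $\lambda_*\in\Lambda_h$, non-resonant if possible. By the choice of $h$, either $\lambda_*$ is non-resonant or $d\ge1$.

For a large level $k$, define
$$k_h=k,\qquad k_i=\Big\lfloor\frac{\log(k^d\rho^k)}{\log\rho_i}\Big\rfloor\quad(i<h),\qquad j(k)=k_0 .$$
Put $n(k)=\lfloor\sqrt{\log k}\rfloor$ and $n=n(k_0)$. Then $n=n(k)+O(1)$ and $1/k=o(\beta^{-n})$. Let
$$W_i=[k_i-n/a_i,\ k_i].$$

Let $F_0=F$, and for $i\ge1$ let $F_i$ be given by Lemma 4(b) for $\chi^{(i)}$. Call a level *$i$-irregular* if it is irregular for some $(\chi_\lambda,F_i)$, $\lambda\in\Lambda_i$.

We will choose small constants $\eta_h\ge\eta_{h-1}\ge\dots\ge\eta_0>0$, in this order. Let $E_i$ be the set of pairs that have at most $\eta_gn$ $g$-irregular levels in $W_g$ for every $g\le i$. Let $B_k$ be the set of pairs with at most $\eta_0n(k)$ irregular levels in $[k-n(k),k]$. Thus $E_0=B_{j(k)}$.

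A quantity is *$\eta$-confined at precision $\epsilon$* if it lies within $O(\epsilon)$ of a set of at most $Ce^{H(\eta)n}$ points that depends only on $n$ and the constants. This property is preserved by sums of boundedly many terms, and by multiplication by elements of a fixed finite set.

### Step 1. A relation between two visits

Let $1\le i\le h$, and let $s,s'$ be visits to $E_{i-1}$ with $|s-s'|\le\beta^{k_i}$. Write $u^{(g)}$ for $u^{\xi_{\rho_g}}$. By (4.1),
$$-\beta^{-k_0}\ell_iD(s,s')=\sum_{g<i}\frac{\rho_g^{k_g}}{\beta^{k_0}}\big(u^{(g)}_{k_g}(s')-u^{(g)}_{k_g}(s)\big)+\sum_{g<i}\frac{\rho_g^{k_g}}{\beta^{k_0}}\,\xi_{\rho_g}v_{k_g}.\tag{6.2}$$
The coefficients are powers of $\theta$ in $[1/\beta,\beta]$, so they range over a finite set.

The left side and the first sum are bounded, so the second sum is bounded too. That sum lies in $K$ and has bounded denominator. Its other conjugates are bounded, because the other conjugates of each $\xi_{\rho_g}$ are bounded on legal words. It therefore ranges over a fixed finite set. Applying Lemma 5 to the first sum gives:
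$$\beta^{-k_0}\ell_iD(s,s')\ \text{ is $\eta_{i-1}$-confined at precision }\beta^{-n}.\tag{6.3}$$

### Step 2. From $E_{i-1}$ to $E_i$

Given $\eta_i$, we show that for all sufficiently small $\eta_{i-1}$,
$$\nu(E_{i-1}\setminus E_i)\le Ce^{-cn}\qquad(\nu\in\mathcal M).\tag{6.4}$$

Fix a pair and an interval of length $\beta^{k_i}$. By (6.3) and (6.1), its visits to $E_{i-1}$ in this interval split into at most $Ce^{H(\eta_{i-1})n}$ classes such that, within each class,
$$|\chi^{(i)}D(s,s')|\le C\rho_i^{k_i}\beta^{-n}.\tag{6.5}$$

Apply Lemma 4(b) with density bound $a_i\eta_i/4$, obtaining $\delta$ and $\mathcal N$. Suppose that $l\in W_i\setminus\mathcal N$ is $i$-irregular at a visit $s$. Then $|\chi^{(i)}D(s,s')|\ge\delta\rho_i^l$ for all $s'$ in an interval of length $\delta\beta^l$ inside $[s-\beta^l,s+\beta^l]$. Except for the lowest $O(1)$ levels of $W_i$, (6.5) shows that this interval misses the class of $s$.

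So, for large $k$, a visit to $E_{i-1}\setminus E_i$ has holes in its class at no fewer than $\eta_in/2$ levels. By Lemma 6(a), the proportion of such visits in the interval is at most
$$Ce^{H(\eta_{i-1})n}e^{-c\eta_in/2}.$$
The constant $c$ does not depend on $\eta_{i-1}$. Choosing $\eta_{i-1}$ small and integrating proves (6.4).

### Step 3. From $E_h$ to $B_k$

Let $l\in[k-n(k),k]$ be irregular for a pair in $E_h$, and take $\delta$ from Lemma 4(a). Suppose that the pair has no $\delta$-hole in $E_h$ at level $l$. For its visits $s$ with $|s|\le\beta^l$, put
$$Y(s)=\big(\lambda^{-l}\chi_\lambda D(0,s)\big)_{\lambda\in\Lambda_h}.$$
These vectors are bounded. By Lemma 4(a), every unit linear form has modulus at least $c\delta$ on one of them. We can therefore choose $|\Lambda_h|$ of them, one after another, as the rows of a matrix with uniformly bounded inverse.

Define $l_g$ from $l$ as $k_g$ was defined from $k$. Each window $W_g$ contains $l_g$ and extends at least $(1-a)n/a_g-O(1)$ levels below it. Put $\epsilon_n=\beta^{-(1-a)n}$. By (4.1) and Lemma 5, the entries of $Y(s)$ are $\eta_h$-confined at precision $\epsilon_n$. By (6.1) and by (6.2) with $l$ in place of $k$, so are the sums
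$$\sum_{\lambda\in\Lambda_h}b_\lambda(l)Y_\lambda(s),\qquad\text{where } b_\lambda(l)=l^d\lambda^l\beta^{-j(l)}.$$
Note that $1\le|b_\lambda(l)|<\beta$. Solving the linear system shows that
$$\operatorname{dist}\big(b_{\lambda_*}(l),\mathcal T_n\big)\le C\epsilon_n,\qquad|\mathcal T_n|\le Ce^{H(\eta_h)n},\tag{6.6}$$
for a set $\mathcal T_n$ that depends only on $n$ and the constants.

Call $k$ *good* if no $l\in[k-n(k),k]$ satisfies (6.6). For good $k$, a pair in $E_h$ has a hole at every irregular level of this window. Lemma 6(b) then gives $\nu(E_h\setminus B_k)\le Ce^{-c\eta_0n}$. Together with (6.4), this yields
$$\nu(B_{j(k)})\le\nu(B_k)+Ce^{-c\sqrt{\log k}}\qquad(k\text{ good},\ \nu\in\mathcal M).\tag{6.7}$$

### Step 4. Most levels are good

For $k\in[N,2N]$, the integer $n=\sqrt{\log N}+O(1)$ takes boundedly many values. Fix one. If $l,l'\in[N/2,2N]$ satisfy (6.6) with the same point of $\mathcal T_n$, then
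$$\big|(l/l')^d\lambda_*^{\,l-l'}\beta^{\,j(l')-j(l)}-1\big|\le C\epsilon_n.\tag{6.8}$$

Suppose first that $\lambda_*$ is non-resonant. Baker's theorem [Ba, Theorem 3.1] gives
$$|\lambda_*^p\beta^q-1|\ge(2+|p|+|q|)^{-C}\qquad\text{for integers }(p,q)\ne(0,0).$$
If $0<|l-l'|\le e^{c_1n}$, then $(l/l')^d=1+O(N^{-1/2})$ and $j(l)-j(l')=O(|l-l'|)$. This contradicts (6.8) for large $N$, provided $c_1>0$ is small in terms of $\sigma$. So each point of $\mathcal T_n$ accounts for $O(Ne^{-c_1n})$ levels.

Suppose instead that $\lambda_*$ is resonant, so that $d\ge1$. The factor $\lambda_*^{l-l'}\beta^{j(l')-j(l)}$ is a power of $\theta$. Hence (6.8) puts $l/l'$ within $O(\epsilon_n)$ of a fixed finite set. The same bound follows.

Now choose $\eta_h$ so that $H(\eta_h)<c_1/2$ in (6.6). Each level $l$ affects $O(n)$ values of $k$. So the proportion of $k\in[N,2N]$ that are not good is at most $Ce^{-c\sqrt{\log N}}$.

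### Step 5. Iteration

Fix a large $m$, let $N$ be much larger, and let $p$ be least with $3a^pN\le m$. Choose an integer $k\in[N,2N]$ uniformly at random. Since $j(k)=ak+O(\log k)$, its iterates satisfy
$$j^i(k)=a^ik+O(\log(a^iN))\in[a^iN/2,\,3a^iN]\qquad(i\le p).$$
Also $j(k')-j(k)\ge a(k'-k)-1$ for $k'\ge k$. So each value of $j^i$ has $O(a^{-i})$ preimages. By Step 4, the probability that some $j^i(k)$ with $i<p$ is not good is at most
$$C\sum_{i<p}e^{-c\sqrt{\log(a^iN)}}\le\varepsilon_m,$$
where $\varepsilon_m\to0$ as $m\to\infty$, independently of $N$.

Choose $k$ for which all these iterates are good. Since $j^p(k)\le m$, we have $\Delta_m\subset B_{j^p(k)}$. Iterating (6.7), and enlarging $\varepsilon_m$ if necessary, gives
$$\nu(\Delta_m)\le\nu(B_k)+\varepsilon_m .$$
As $N\to\infty$, $\nu(B_k)\to0$ by (4.4). This completes the proof of Proposition 7 and of Theorem B. ∎

## 7. The resonant case of Theorem A

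If (R) fails, almost every fibre is uncountable by Theorem B. So assume that (R) holds and (P) fails. Let $\gamma<\beta$ be the smallest visible eigenvalue of modulus $>1$. Put
$$\xi=\xi_\gamma,\qquad\ell^+=\sum_{|\lambda|>1}\xi_\lambda\in K^{\mathcal A}.$$
Fix a letter $a$, and write $|\cdot|$ for Haar measure. We shall prove that, for large $m$,
$$|\pi(Q)|\ge c\gamma^{-m}\qquad\text{for every }Q\in\mathcal P_m\text{ of type }a.\tag{7.1}$$
There are at least $c\beta^m$ such atoms, so (7.1) gives $\int\#\pi^{-1}(z)\,dz=\infty$. The integrand is measurable and invariant, hence almost everywhere constant. It is therefore infinite almost everywhere, which proves (3)⇒(1).

Let $\mathbb H$ be the product of the completions $K_v$ at the places with $|\beta|_v<1$. Choose exponents $s_v\in(0,1]$ so that $|\gamma|_v^{s_v}=\kappa<1$ is independent of $v$. Then $\|y\|=\max_v|y|_v^{s_v}$ defines an invariant metric, for which Haar measure is doubling. Multiplication by $\gamma$ scales distances by $\kappa$. By the product formula, it scales measure by $\gamma^{-1}$. By strong approximation, every nonzero ideal of $\mathcal O$ has open closure in $\mathbb H$.

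Define the continuous map
$$\Psi(x)=\lim_k\ell^+(p_k(x))=\sum_{k\ge0}\ell^+M^kt_k(x)\in\mathbb H.$$
The other eigenvalues occurring in $\ell^+$ are higher powers of $\theta$ than $\gamma$ is. So, for some $c_0>0$,
$$\|\ell^+M^kt_k(x)-\gamma^k\xi t_k(x)\|\le C\kappa^{(1+c_0)k}.\tag{7.2}$$

**Step 1: $|\pi(Q)|\ge c|\Psi(Q)|$ for every closed $Q\subset X$.**

Let $\iota:\mathbb Z\to Z$ be the homomorphism defining the rotation. Apply Lemma 1 to $\beta$, and choose an integer $q\geq1$ with $q\mathcal O\subset c_\beta\mathbb Z[\beta]$. For an eigenvalue $e^{2\pi i\alpha}$, we get $\alpha\in K$ and $\operatorname{Tr}(\alpha\beta^nq\mathcal O)\subset\mathbb Z$ for some $n$.

If $y\in q\mathcal O$ tends to $0$ in $\mathbb H$, then eventually $y\in\beta^nq\mathcal O$, and
$$\alpha\operatorname{Tr}y\equiv\sum_{\tau\ne\mathrm{id}}(\alpha-\tau\alpha)\tau y\longrightarrow0\pmod1.$$
So $\iota\circ\operatorname{Tr}$ extends to a continuous homomorphism $f:\mathbb H_1\to Z$, where $\mathbb H_1$ is the closure of $q\mathcal O$.

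Write $\ell^+(p_k(x))=y^0+y_k$, with $y_k\in q\mathcal O$ and $y^0$ in a fixed finite set of coset representatives. The vector $\ell-\operatorname{Tr}\ell^+$ is bounded on legal words, so $|p_k(x)|-\operatorname{Tr}y_k$ is a bounded integer. The points $S^{-|p_k(x)|}x$ accumulate only on the finite set $\bigcap_k\sigma^k(X)$. Passing to a subsequence, we find
$$\pi(x)=z^0+f(\Psi(x)-y^0),$$
where $(y^0,z^0)$ belongs to a finite set independent of $x$.

In particular, $f(\mathbb H_1)$ has finite index in $Z$, so $f$ is open. An open homomorphism satisfies $|f(Y)|\ge c|Y|$ for compact subsets $Y$ of a fixed compact set. Cover $Q$ by the finitely many closed sets on which a given pair $(y^0,z^0)$ works. Step 1 follows.

**Step 2: the compact set $G=\{\sum_k\gamma^k\xi t_k(x):x_0=a\}$ has nonempty interior.**

Let $x^*\in X$ be fixed by $\sigma$. Then $G$ contains the numbers $\xi(x^*_{[0,n)})$ with $n\ge0$ and $x^*_n=a$. As real numbers, these form an unbounded sequence with bounded successive differences. They are therefore relatively dense in some half-line.

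Every $y\in\mathcal O$ in this half-line with $\|y\|<1$ is at bounded real distance from one of them. The difference has bounded denominator and bounded conjugates, so it lies in a finite set. Such $y$ are dense in a neighbourhood of $0$ in $\mathbb H$, since adding $\pm\beta^n$ moves any element into the half-line while $\beta^n\to0$ in $\mathbb H$. So finitely many translates of $G$ cover an open set, and $G$ contains an open ball $B(y_*,2r)$.

**Step 3: $|\Psi(Q)|\ge c\gamma^{-m}$ for atoms $Q\in\mathcal P_m$ of type $a$, when $m$ is large.**

To an atom $Q'\in\mathcal P_k$ of type $a$, attach the ball
$$B(Q')=B\big(\ell^+(p_k)+\gamma^ky_*,\ r\kappa^k\big).$$
By Step 2, every $y\in B(Q')$ can be written as
$$y=\ell^+(p_k(x))+\sum_{i\ge k}\gamma^i\xi t_i(x)\qquad\text{with }x\in Q'.$$
Fix $n_0$ with $M^{n_0}>0$, and let $k+n_0\le n\le(1+c_0)k$. The atom of $\mathcal P_{n-n_0}$ containing $x$ contains an atom $Q''\in\mathcal P_n$ of type $a$. By (7.2),
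$$Q''\subset Q',\qquad B(Q'')\subset B(y,C\kappa^n).\tag{7.3}$$

For $k\ge m$, let $Y_k$ be the union of the balls $B(Q')$ over all $Q'\in\mathcal P_k$ of type $a$ inside $Q$. Put $N_k=Y_k\setminus\bigcup_{n>k}Y_n$. By (7.3), there is a fixed $\delta>0$ such that, at each of the scales $t=C\kappa^n$ above, every ball of radius $t$ centred in $N_k$ contains a ball of radius $\delta t$ disjoint from $N_k$.

Let $N_k(t)$ be the $t$-neighbourhood of $N_k$. Taking a maximal $2t$-separated subset of $N_k$ and using doubling gives
$$|N_k(\delta t/2)|\le(1-c)|N_k(t)|$$
at these scales. We can iterate this a number of times proportional to $k$. Since $N_k$ lies in a ball of radius $O(\kappa^m)$, we obtain $|N_k|\le Ce^{-ck}\gamma^{-m}$.

The measure of $Y_m$ is a fixed multiple of $\gamma^{-m}$. So, for large $m$, at least half of $Y_m$ lies outside $\bigcup_{k\ge m}N_k$. Each such point belongs to infinitely many $Y_k$. As $Y_k$ lies within $O(\kappa^k)$ of the compact set $\Psi(Q)$, the point belongs to $\Psi(Q)$.

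Steps 1 and 3 give (7.1). This completes the proof of Theorem A. ∎

## 8. Proof of Theorem C

Let $g=1024$. On the letters $o,+,-$, consider the primitive substitution of constant length $g^2$
$$\vartheta(o)=o^{g^2-2}{+}{-},\qquad\vartheta(\pm)=o^{g^2-g}(\pm)^g .$$
The weight $\xi(o)=0$, $\xi(\pm)=\pm1$ satisfies $\xi\circ\vartheta=g\xi$. It has mean zero and is unbounded on legal words, so $\vartheta$ is aperiodic.

Let $\varphi(a)$ be a word of $g+\xi(a)$ distinct new letters, with disjoint sets of letters for distinct $a$. Cut $\varphi\vartheta(a)$ into $|\varphi(a)|$ pieces, each containing $\varphi(o)$. Let $\sigma$ send the letters of $\varphi(a)$ to these pieces. Then $\sigma$ is primitive and $\sigma\varphi=\varphi\vartheta$. Its subshift $X$ is the tower of height $g+\xi$ over $X_\vartheta$. The return word $\varphi(+)$ satisfies
$$|\sigma^n\varphi(+)|=g^{2n+1}+g^n,$$
so (P) fails.

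For $x\in X_\vartheta$, let $a_k$ be its level-$k$ letter, and let $i_k\in[0,g^2)$ be the position of $a_k$ in $\vartheta(a_{k+1})$. Let $\psi_k$ be the weight of the preceding prefix. The $i_k$ are independent and uniformly distributed. Call $k$ *rare* if $i_k\ge g^2-g$, an event of probability $1/g$. We always have $|\psi_k|<g$. If $k$ is not rare, then $a_k=o$ and $\psi_k=0$.

Level-$k$ blocks of the tower have lengths divisible by $g^k$. So, for the point at height $j$ above $x$, the formula
$$\Theta(x,j)=j+\sum_{k\ge0}\big(g^{2k+1}i_k+g^k\psi_k\big)\in\mathbb Z_2$$
defines a factor map onto the dyadic odometer. We show that it is injective on a set of full measure.

A *chain* is a finite sequence of pairs of integers $(k_i,b_i)$ with $k_1\geq1$, $|b_i|\le k_i/10$ and $k_{i+1}-2(k_i+b_i)\in\{1,2\}$. Its *support* consists of the $k_i$ and the integers strictly between $k_i$ and $k_i+b_i$. The parts belonging to different $i$ are disjoint. Given $k_1$, at most $12^n$ chains have support of size $n$. For each of them, the probability that at least half of the support is rare is at most $2^ng^{-n/2}=16^{-n}$. By Borel–Cantelli, almost every $x$ has the following properties.

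1. For each $k_1$, all but finitely many chains starting at $k_1$ have less than half of their support rare.
2. For large $k$, less than half of the levels in $[k,1.01k]$ are rare.
3. The level-$k$ blocks containing the origin exhaust $\mathbb Z$.

Suppose that $\Theta(x,j)=\Theta(x',j')$ for two such sequences. Call a level *marked* if it is rare for either of them. By property 2, a run of marked levels containing a large $k$ has length less than $k/20$.

Put $\delta_k=i_k-i'_k$ and $e_k=\psi_k-\psi'_k$. The carries
$$c_k=g^{-2k-1}\Big(j-j'+\sum_{l<k}g^{2l+1}\delta_l+\sum_{l\le2k}g^le_l\Big)$$
are integers with $|c_k|\le2$, and
$$g^2c_{k+1}=c_k+\delta_k+e_{2k+1}+ge_{2k+2}.$$
Call $k$ *quiet* if $e_{2k+1}=e_{2k+2}=0$. If $k$ is quiet and $\delta_k\ne0$, then $c_k\ne0$. If $k-1$ is also quiet, then $|\delta_{k-1}|\ge g^2-2$, so $k-1$ is marked and $\delta_{k-1}\ne0$. Hence, descending from a level with $\delta_k\ne0$, we pass through marked levels until we meet one that is not quiet.

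Suppose that $e_k\ne0$ for some large $k$. Then $k$ is marked. Its marked run contains some $k'\ge k$ with $\delta_{k'}\ne0$, since both letters just above the run equal $o$. Descending from $k'$, we find a level $k+b$ that is not quiet, with all levels strictly between $k$ and $k+b$ marked. Thus $|b|\le k/10$, and $e_l\ne0$ for some $l\in2(k+b)+\{1,2\}$.

Repeating this construction gives arbitrarily long chains starting at $k$ whose supports are entirely marked. This contradicts property 1 for $x$ or for $x'$.

So $e_k=0$ for all large $k$, and all large levels are quiet. The descent argument and property 2 then give $\delta_k=0$ for all large $k$. Since infinitely many levels are unmarked, $a_k=a'_k$ for all large $k$ as well. By property 3, the two points lie on the same orbit. They have the same image in the odometer, so they are equal. ∎

## References

[Ba] A. Baker, *Transcendental Number Theory*, Cambridge University Press, 1975.

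[BBK] V. Baker, M. Barge, J. Kwapisz, Geometric realization and coincidence for reducible non-unimodular Pisot tiling spaces with an application to β-shifts, *Ann. Inst. Fourier* 56 (2006).

[BK] M. Barge, J. Kellendonk, Proximality and pure point spectrum for tiling dynamical systems, *Michigan Math. J.* 62 (2013).

[BCE] V. Berthé, P. Cecchi-Bernales, B. Espinoza, Continuous eigenvalues of minimal subshifts via S-adic representations and coboundaries, arXiv:2602.04833.

[Bu] A. Bufetov, Finitely-additive measures on the asymptotic foliations of a Markov compactum, *Mosc. Math. J.* 14 (2014).

[CS] A. Clark, L. Sadun, When size matters: subshifts and their related tiling spaces, *Ergodic Theory Dynam. Systems* 23 (2003).

[CZ] P. Corvaja, U. Zannier, Some new applications of the Subspace Theorem, *Compositio Math.* 131 (2002).

[DG] T. Downarowicz, E. Glasner, Isomorphic extensions and applications, *Topol. Methods Nonlinear Anal.* 48 (2016).

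[DP] F. Durand, S. Petite, Conjugacy of unimodular Pisot substitution subshifts to domain exchanges, arXiv:1408.2110.

[DT] J.-M. Dumont, A. Thomas, Systèmes de numération et fonctions fractales relatifs aux substitutions, *Theoret. Comput. Sci.* 65 (1989).

[Ev] J.-H. Evertse, On sums of S-units and linear recurrences, *Compositio Math.* 53 (1984), 225–244.

[FMN] S. Ferenczi, C. Mauduit, A. Nogueira, Substitution dynamical systems: algebraic characterization of eigenvalues, *Ann. Sci. École Norm. Sup.* 29 (1996).

[Ho] B. Host, Valeurs propres des systèmes dynamiques définis par des substitutions de longueur variable, *Ergodic Theory Dynam. Systems* 6 (1986).

[KR] P. Koskela, S. Rohde, Hausdorff dimension and mean porosity, *Math. Ann.* 309 (1997).

[M1] P. Mercat, Geometrical representation of subshifts for primitive substitutions, arXiv:2201.01268.

[M2] P. Mercat, Coboundaries and eigenvalues of morphic subshifts, arXiv:2404.13656.

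[Mo] B. Mossé, Reconnaissabilité des substitutions et complexité des suites automatiques, *Bull. Soc. Math. France* 124 (1996).

[MT] M. Minervino, J. Thuswaldner, The geometry of non-unit Pisot substitutions, *Ann. Inst. Fourier* 64 (2014).

[So] B. Solomyak, Dynamics of self-similar tilings, *Ergodic Theory Dynam. Systems* 17 (1997).

[St] C. L. Stewart, On the representation of an integer in two different bases, *J. Reine Angew. Math.* 319 (1980).
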